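\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\mc}{\mathcal}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}

\title{Intertwining Operators for Arbitrary Parabolics over Finite Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

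\begin{abstract}
Elber and Lheem diagonalized the intertwining operator on $\Ind_P^G\chi$, where $P$ is the Siegel parabolic subgroup of a finite classical group and $\chi$ is a character. We determine the spectrum for every finite reductive group, every parabolic subgroup, and every irreducible inducing representation. The absolute values are given by ratios of dimensions of Alvis--Curtis duals, and the signs by a branching rule for relative Weyl groups. For characters, we also give a closed formula for the dimensions of the eigenspaces of the square. It shows that, for any maximal parabolic subgroup and $q\ge5$, the least eigenvalue accounts for more than half of the representation. This proves and extends a conjecture of Elber and Lheem.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
We first recall the computation which motivates this paper. Let $P$ be the Siegel parabolic subgroup of $G=\SL_{2n}(\FF_q)$. The functional equation of the doubling method comes from an intertwining operator on $\Ind_P^G\chi$, and one needs its eigenvalues in order to normalize gamma factors. For $\chi=1$, Elber and Lheem \cite{EL} show that the eigenvalues are
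\begin{equation}\label{eq:EL}
(-1)^{n-i}q^{\binom n2+\binom{i+1}2},\qquad 0\le i\le n.
\end{equation}
They obtain similar lists for all characters of the Siegel parabolic subgroups of the linear, symplectic, and split even orthogonal groups, with $q$ prime to $6$. Their method is to write down the matrix of the operator and triangularize it using $q$-hypergeometric identities. They ask for the dimensions of the eigenspaces, and they conjecture that the eigenvalue of least absolute value has the largest one.

Our aim is to remove the restrictions on the group, the parabolic subgroup, and the inducing representation. Let $q$ be any prime power, and let $G$ be the group of $\FF_q$-points of a connected reductive group. Fix opposite parabolic subgroups $P=MU$ and $\ov P=M\ov U$, and write $|U|=q^D$. For an irreducible unitary representation $\sigma$ of $M$, the intertwining operator $J\colon\Ind_P^G\sigma\to\Ind_{\ov P}^G\sigma$ and its adjoint are
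\[Jf(g)\coloneqq\sum_{u\in\ov U}f(ug)\qquad\text{and}\qquad J^*f(g)=\sum_{u\in U}f(ug).\]
In the Siegel case, the operator of \cite{EL} composed with itself is $J^*J$, up to the factor $\chi(\pm1)$.

For an irreducible representation $\pi$, let $\pi^*$ be its Alvis--Curtis dual, and set
\[\delta(\pi)\coloneqq\frac{\dim\pi^*}{\dim\pi}.\]
Let $a(\pi)$ and $A(\pi)$ be the order of vanishing at zero and the degree of the degree polynomial of $\pi$. The following result is proved in Section~\ref{sec:square}, by a cancellation argument in the group algebra.

\begin{theorem}\label{thm:square}
Let $G$, $P$, and $\sigma$ be arbitrary, and let $\pi$ be an irreducible constituent of $\Ind_P^G\sigma$. Then $J^*J$ acts on the whole $\pi$-isotypic component by the scalar
\[|U|\cdot\frac{\delta(\pi)}{\delta(\sigma)}=q^{2D-a(\pi)-A(\pi)+a(\sigma)+A(\sigma)}.\]
\end{theorem}

When $\sigma=1$, the operator $J$ is the oppositeness matrix of a building. Brouwer \cite{Br} showed that its squared singular values are powers of $q$, using Springer's formula for the action of $T_{w_0}^2$ in an Iwahori--Hecke algebra. De Beule, Mattheus, and Metsch \cite{DMM1,DMM2} made this into an algorithm and studied multiplicities. When $\sigma$ is cuspidal, the scalars can be extracted from Springer's formula and the presentation of Howlett and Lehrer \cite{HL}, in terms of the parameters of that presentation. Related recent work includes \cite{GZ}, which factors the Siegel operator along simple reflections, and \cite{MY}, which studies Radon transforms for $\GL_n(\FF_q)$. Theorem~\ref{thm:square} is one formula for all $\sigma$, and its proof needs neither Hecke algebras nor casework.

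\begin{remark}
The identity behind the theorem (Proposition~\ref{prop:identity}) is a parabolic extension of an identity of Kawanaka \cite{Ka}; see also \cite{Tr}. The idea that long intertwining operators are governed by a duality is familiar in categorical settings; see Gaitsgory and Yom Din \cite{GY}, Yom Din \cite{YD}, and the relative Serre duality of \cite{Sa}.
\end{remark}

We next turn to the signs in \eqref{eq:EL}. These make sense when $P\ne G$ is conjugate to $\ov P$. In this case, choose $\eta\in G$ which conjugates each of $P$ and $\ov P$ to the other, so that $\wt M\coloneqq M\sqcup\eta M$ is a group. Suppose $\sigma$ extends to a representation $\wt\sigma$ of $\wt M$. Then we have the endomorphism
\[If(g)\coloneqq\wt\sigma(\eta)\sum_{u\in U}f\left(\eta^{-1}ug\right)\]
of $\Ind_P^G\sigma$. Let $(L,\tau)$ be the cuspidal support of $\sigma$, and let
\[W_M(\tau)\subseteq\wt W(\tau)\subseteq W(\tau)\]
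be the stabilizers of $(L,\tau)$ in $M$, $\wt M$, and $G$, taken modulo $L$. Howlett--Lehrer theory attaches to $\sigma$ an irreducible representation $E_\sigma$ of $W_M(\tau)$, and to each constituent $\pi$ an irreducible representation $E_\pi$ of $W(\tau)$. We prove the following in Section~\ref{sec:signs}.

\begin{theorem}\label{thm:signs}
The operator $I$ is self-adjoint, and $I^2=J^*J$. The representation $E_\sigma$ has two extensions to $\wt W(\tau)$. They can be labeled $E^+$ and $E^-$ so that, for every constituent $\pi$, the operator $I$ acts on $\Hom_G\left(\pi,\Ind_P^G\sigma\right)$ with eigenvalues
\[\pm\sqrt{|U|\delta(\pi)/\delta(\sigma)}\qquad\text{of multiplicities}\qquad\dim\Hom_{\wt W(\tau)}\left(E^\pm,E_\pi\right).\]
\end{theorem}

The labeling amounts to one overall sign, which changes when $\wt\sigma$ is replaced by the other extension of $\sigma$. Corollary~\ref{cor:siegel} works out two families of examples, the first of which contains \eqref{eq:EL}.

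Lastly, we consider dimensions. Let $\chi$ be a one-dimensional character of $M$ which is trivial on unipotent elements; this condition is automatic for $q\ge4$. Let $\Phi$ and $W$ be the absolute root system and Weyl group. Let $\mc A=\bigoplus_i\mc A_i$ be the coinvariant algebra of $W$, and let $\phi$ be the diagram automorphism induced by Frobenius. The character $\chi$ determines a root subsystem $\Phi_\chi$ containing $\Phi_M$. If $G$ is split, then $\phi=1$ and $\Phi_\chi=\{\alpha:\chi\circ\alpha^\vee=1\}$. The sum of reflections
\[\Omega_\chi\coloneqq\sum_{\alpha\in\Phi_\chi^+\setminus\Phi_M}s_\alpha\]
acts on $\mc A^{W_M}$, which is the cohomology ring of the flag variety of type $P$. Write $w_\chi$ and $w_M$ for the longest elements of the Weyl groups $W_\chi$ and $W_M$, and write $\mathbf a$ for Lusztig's $a$-function on $W_\chi$.

\begin{theorem}\label{thm:dims}
For each integer $k$, the $q^{D+k}$-eigenspace of $J^*J$ on $\Ind_P^G\chi$ has dimension
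\[\sum_{i=0}^Dq^i\tr\Big(\phi\ \Big|\ \big\{v\in\mc A_i^{W_M}:\Omega_\chi v=kv\big\}\Big).\]
The least eigenvalue is $q^{D-\mathbf a(w_\chi w_M)}$. If $G$ is split, then its eigenspace has dimension at least $|U|$.
\end{theorem}

\begin{theorem}\label{thm:largest}
Suppose that $P$ is a maximal parabolic subgroup and $q\ge5$. For every character $\chi$ of $M$, the eigenspace of the least eigenvalue of $J^*J$ has dimension greater than $\frac12\dim\Ind_P^G\chi$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:largest} covers every $q$ allowed in \cite{EL}, and it implies the conjecture made there; see Remark~\ref{rem:conj}. It also applies to unitary and exceptional groups. Proposition~\ref{prop:counter} shows that one can drop neither the maximality of $P$ nor the hypothesis $\dim\chi=1$. We do not determine whether the least eigenvalue always has the largest eigenspace for maximal $P$ when $q\le4$.
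\end{remark}

\subsection{Layout}
Section~\ref{sec:square} proves an identity in the group algebra and deduces Theorem~\ref{thm:square}. Section~\ref{sec:signs} computes the signs by deforming a Hecke algebra. Section~\ref{sec:dims} proves Theorems~\ref{thm:dims} and~\ref{thm:largest} and gives the counterexamples.

\section{Duality and the Intertwining Operator}\label{sec:square}
In this section, we prove Theorem~\ref{thm:square}.

\subsection{Groups and Idempotents}
Parabolic subgroups are always defined over $\FF_q$, and we use the same letter for an algebraic group and its group of $\FF_q$-points. Normalizers of Levi subgroups are understood in the algebraic sense. For a parabolic subgroup $Q$, let $U_Q$ be its unipotent radical, and let $r(Q)$ be the semisimple $\FF_q$-rank of $Q/U_Q$. Let $N$ and $N_M$ be the numbers of positive absolute roots of $G$ and $M$, so that $D=N-N_M$. We realize $\Ind_P^G\sigma$ as the space of functions satisfying $f(mug)=\sigma(m)f(g)$, with $G$ acting by right translation.

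For a finite group $H$, put $e_H\coloneqq|H|^{-1}\sum_{h\in H}h$. We will study the element
\[d_G\coloneqq\sum_Q(-1)^{r(Q)}e_{U_Q}\in\CC[G],\]
where $Q$ runs over all parabolic subgroups, including $G$. It is central and invariant under $g\mapsto g^{-1}$.

We need two facts about duality; see \cite[Chapter~8]{DM} and \cite[Section~3.4]{GM}. First, for irreducible $\pi$, there is an irreducible $\pi^*$ with
\[\sum_{Q\text{ standard}}(-1)^{r(Q)}\Ind_Q^G\pi^{U_Q}=\pm\pi^*.\]
Second, duality reverses degree polynomials, which gives
\begin{equation}\label{eq:delta}
\delta(\pi)=q^{N-a(\pi)-A(\pi)}.
\end{equation}

\begin{lemma}\label{lem:scalar}
The element $d_G$ acts on an irreducible representation $\pi$ by the scalar $\pm\delta(\pi)$.
\end{lemma}
\begin{proof}
A standard parabolic subgroup $Q$ has $[G:Q]$ conjugates. Thus the trace of $d_G$ on $\pi$ is
\[\sum_{Q\text{ standard}}(-1)^{r(Q)}[G:Q]\dim\pi^{U_Q}=\pm\dim\pi^*,\]
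and Schur's lemma applies.
\end{proof}

\subsection{An Identity in the Group Algebra}
The cancellation below uses projections in the building, in the manner of the usual proof of the Solomon--Tits theorem.

\begin{proposition}\label{prop:identity}
We have $d_Ge_U=|U|\,e_Ue_{\ov U}d_Me_U$ in $\CC[G]$.
\end{proposition}
\begin{proof}
The proof has three steps.
\begin{enumerate}
\item We group the terms of $d_Ge_U$. For any parabolic subgroup $Q$, the group $Q'\coloneqq(P\cap Q)U_Q$ is a parabolic subgroup contained in $Q$, with unipotent radical $U_Q(U\cap Q)$; see \cite[Proposition~2.1]{DM}. Hence
\[e_{U_{Q'}}e_U=e_{U_Q}e_{U\cap Q}e_U=e_{U_Q}e_U.\]
It follows that
\[d_Ge_U=\sum_Rc(R)e_{U_R}e_U,\qquad\text{where}\qquad c(R)\coloneqq\sum_{Q\,:\,Q'=R}(-1)^{r(Q)}\]
and $R$ runs over all parabolic subgroups.

\item We compute $c(R)$. Choose a maximal split torus $S\subseteq P\cap R$. Choose a cocharacter $x$ of $S$ such that $P=P(x)$, meaning that the relative roots of $P$ are those with $\alpha(x)\ge0$. Choose a base $\Delta$ of the relative root system such that $R$ is the standard parabolic subgroup $P_X$ for some $X\subseteq\Delta$.

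Any $Q$ with $Q'=R$ contains $R$, so $Q=P_Y$ with $X\subseteq Y\subseteq\Delta$. The roots of $(P_Y)'$ are the roots of $U_{P_Y}$, together with those roots in the span of $Y$ which satisfy $\alpha(x)\ge0$. Therefore $(P_Y)'=P_X$ if and only if
\[\alpha(x)=0\text{ for all }\alpha\in X\qquad\text{and}\qquad\alpha(x)>0\text{ for all }\alpha\in Y\setminus X.\]
If the first condition fails, then $c(R)=0$. If it holds, then $Y\setminus X$ ranges over all subsets of $\{\alpha\in\Delta:\alpha(x)>0\}$, and the signs $(-1)^{|Y|}$ cancel unless this set is empty. Now, the conditions that $\alpha(x)=0$ on $X$ and $\alpha(x)\le0$ on $\Delta$ say exactly that $R\subseteq P(-x)$. We conclude that $c(R)=(-1)^{r(R)}$ if $R\subseteq P(-x)$, and $c(R)=0$ otherwise.

\item We sum the surviving terms. The only parabolic subgroup opposite to $P$ and containing $S$ is $P(-x)$. Thus $R$ lies in at most one opposite of $P$, and $c(R)\ne0$ precisely when it lies in one. The opposites of $P$ are the $|U|$ distinct groups $u\ov Pu^{-1}$ with $u\in U$. The parabolic subgroups inside $\ov P$ are the groups $R=R_0\ov U$ with $R_0$ parabolic in $M$; these have $r(R)=r(R_0)$ and $e_{U_R}=e_{\ov U}e_{U_{R_0}}$. Hence
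\[d_Ge_U=\sum_{u\in U}ue_{\ov U}d_Mu^{-1}e_U=|U|\,e_Ue_{\ov U}d_Me_U.\qedhere\]
\end{enumerate}
\end{proof}

\begin{remark}
Write $[X]$ for the sum of the elements of a subset $X\subseteq G$, and write $G_{\mathrm{uni}}$ for the set of unipotent elements. The formula for the dual of the regular character \cite[Chapter~9]{DM} says that $d_G=q^{-N}[G_{\mathrm{uni}}]$. So the proposition is equivalent to the identity
\[[G_{\mathrm{uni}}]\,[U]=[U]\,[\ov U]\,[M_{\mathrm{uni}}]\,[U]\]
in $\mathbb Z[G]$. When $P=B$ is a Borel subgroup, it recovers Kawanaka's equality $|G_{\mathrm{uni}}\cap gB|=|U\ov U\cap gB|$.
\end{remark}

\subsection{Eigenvalues of the Square}
We can now prove our first result.

\begin{proof}[Proof of Theorem~\ref{thm:square}]
Consider all functions from $G$ to the space of $\sigma$, with the unitary action $\lambda(h)f(g)\coloneqq f\left(h^{-1}g\right)$. The operators $J$ and $J^*$ are restrictions of $|U|\lambda(e_{\ov U})$ and $|U|\lambda(e_U)$. Since $\lambda(e_{\ov U})$ and $\lambda(e_U)$ are orthogonal projections, $J$ and $J^*$ are indeed adjoint.

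Let $f$ lie in the $\pi$-isotypic component of $\Ind_P^G\sigma$, so that in particular $\lambda(e_U)f=f$. Because $d_M$ is invariant under inversion, Lemma~\ref{lem:scalar} for $M$ gives $\lambda(d_M)f=\pm\delta(\sigma)f$. Because $d_G$ is also central, it acts in the same way by left and by right translation, so $\lambda(d_G)f=\pm\delta(\pi)f$. Proposition~\ref{prop:identity} now yields
\[\delta(\pi)f=\pm|U|^{-1}\delta(\sigma)J^*Jf.\]
The sign is positive because $J^*J$ is positive semidefinite. The second form of the scalar follows from \eqref{eq:delta}.
\end{proof}

\begin{remark}\label{rem:disconnected}
The orthogonal groups in \cite{EL} are disconnected. However, their Siegel parabolic subgroups lie in the identity component $G^\circ$, and $J^*J$ is induced from the corresponding operator for $G^\circ$. So it has the same eigenvalues, with all dimensions doubled.
\end{remark}

\section{Computation of Signs}\label{sec:signs}
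In this section, we keep the hypotheses of Theorem~\ref{thm:signs}. The plan is to deform $I$, through invertible self-adjoint operators, to an element of the group algebra of $\wt W(\tau)$.

\subsection{Hecke Algebra Inputs}
Choose a parabolic subgroup $Q\subseteq P$ with Levi subgroup $L\subseteq M$ such that $\sigma$ occurs in $\Ind_{Q\cap M}^M\tau$. Set $\mc H\coloneqq\End_G\Ind_Q^G\tau$. Each element of $\mc H$ is convolution with a kernel on $G$, so we may speak of its support. We use the following description, which is \cite[Theorem~4.14]{HL} together with the triviality of its cocycle \cite{Lu84,Ge}; see also \cite[Sections~3.1 and~3.2]{GM}.
\begin{itemize}
\item There is a $W(\tau)$-stable root system $\Phi(\tau)$. Its roots are, up to positive scalars, certain weights of the split center of $L$ on $\operatorname{Lie}G$, and its positive roots are those occurring in $U_Q$. One has $W(\tau)=R(\tau)\rtimes C(\tau)$, where $R(\tau)$ is the reflection group of $\Phi(\tau)$ and $C(\tau)$ is the stabilizer of $\Phi(\tau)^+$. Let $\ell(w)$ count the positive roots which $w$ makes negative.
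\item The algebra $\mc H$ has a basis $\{T_w\}_{w\in W(\tau)}$, with $T_w$ supported on $QwQ$. One has $T_wT_{w'}=T_{ww'}$ whenever $\ell(ww')=\ell(w)+\ell(w')$. For each simple reflection $s$, one has $(T_s-p_s)(T_s+1)=0$, where $p_s>1$ depends only on the $W(\tau)$-conjugacy class of $s$.
\end{itemize}

We claim that $T_w^*=T_{w^{-1}}$. The two sides are proportional by their supports. For a simple reflection, both have eigenvalues $p_s$ and $-1$, which forces equality since $p_s>1$. For $w\in C(\tau)$, the operator $T_w$ is a multiple of a unitary operator and has finite order, so it is unitary. These elements generate $\mc H$, so the claim follows.

Choose a cocharacter $x$ of the split center of $M$ with $P=P(x)$. Then $x$ is dominant for $\Phi(\tau)^+$, and its stabilizer in $W(\tau)$ is $W_M(\tau)$. The roots vanishing on $x$ form a standard parabolic subsystem $\Phi_M(\tau)$, whose reflection group we call $R_M(\tau)$. An element fixing both $x$ and the set $\Phi_M(\tau)^+$ preserves $\Phi(\tau)^+$, so
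\[W_M(\tau)=R_M(\tau)\rtimes\big(C(\tau)\cap W_M(\tau)\big).\]
Thus the $T_w$ with $w\in W_M(\tau)$ span a subalgebra $\mc H_M$. It consists of the elements supported on $P$, and it is the image of $\End_M\Ind_{Q\cap M}^M\tau$ under induction.

For $t\in[0,1]$, define $\mc H_M(t)\subseteq\mc H(t)$ by replacing each $p_s$ with $p_s^t$, and keep the involution $T_w^*=T_{w^{-1}}$. The coefficient of $T_1$ is a positive definite trace. So the regular representation realizes these algebras as continuous families of $*$-algebras of matrices, of constant dimension. By the analytic form of Tits's deformation argument, their primitive central idempotents vary continuously, and a minimal self-adjoint idempotent at $t=1$ extends to a continuous family of such idempotents. At $t=0$ we obtain $\CC[W_M(\tau)]\subseteq\CC[W(\tau)]$. Following the central idempotents from $t=1$ to $t=0$ gives the parametrizations $\sigma\mapsto E_\sigma$ and $\pi\mapsto E_\pi$ used in Theorem~\ref{thm:signs}.

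\subsection{A Deformation}
Let $\mc K(t)\subseteq\mc H(t)$ be the span of the $T_w$ with $w\in\wt W(\tau)\setminus W_M(\tau)$. It is stable under $*$. Let $e\in\mc H_M$ be induced from the orthogonal projection onto one copy of $\sigma$. Then $\Ind_P^G\sigma$ is the image of $e$, and we may regard $I$ as an element of $e\mc He$.

\begin{lemma}\label{lem:locate}
The operator $I$ is self-adjoint, satisfies $I^2=J^*J$, and belongs to $e\mc K(1)e$.
\end{lemma}
\begin{proof}
Consider the functions satisfying $f(mg)=\sigma(m)f(g)$ for $m\in M$. On this space, $\nu f(g)\coloneqq\wt\sigma(\eta)f\left(\eta^{-1}g\right)$ is a unitary involution, and it conjugates $\lambda(e_U)$ to $\lambda(e_{\ov U})$. The operator $I$ is the restriction of $|U|\lambda(e_U)\nu\lambda(e_U)$. This proves the first two assertions.

By its definition, $I$ is supported on $P\eta P$. Suppose that $g\in P\eta P$ normalizes $L$. Then $gPg^{-1}$ is opposite to $P$ and contains $L$, so it equals $\ov P$. Further, $gMg^{-1}$ is the Levi subgroup of $\ov P$ containing $L$, so it equals $M$. Hence $g\in\eta M$, which proves the last assertion.
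\end{proof}

By Theorem~\ref{thm:square}, $I\ne0$. So $\mc K(1)\ne0$, and $W_M(\tau)$ has index $2$ in $\wt W(\tau)$.

\begin{lemma}\label{lem:coset}
There is $y\in\wt W(\tau)\setminus W_M(\tau)$ such that $\mc K(t)=T_y\mc H_M(t)=\mc H_M(t)T_y$ for all $t$.
\end{lemma}
\begin{proof}
Any $y$ in this coset normalizes $M$ and therefore preserves $\Phi_M(\tau)$. After multiplying by an element of $R_M(\tau)$, we may assume that $y$ preserves $\Phi_M(\tau)^+$. On the other hand, if $w\in W_M(\tau)$, then the positive roots made negative by $w^{\pm1}$ all lie in $\Phi_M(\tau)^+$, because $w$ fixes $x$. Hence $\ell(yw)=\ell(wy)=\ell(y)+\ell(w)$, which gives $T_yT_w=T_{yw}$ and $T_wT_y=T_{wy}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:signs}]
Theorem~\ref{thm:square} and Lemma~\ref{lem:locate} give the absolute values of the eigenvalues. It remains to count their signs.
\begin{enumerate}
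\item Extend $e$ to a continuous family of minimal self-adjoint idempotents $e(t)\in\mc H_M(t)$. By Lemma~\ref{lem:coset}, $e'(t)\coloneqq T_y^{-1}e(t)T_y$ is also a continuous family of minimal idempotents of $\mc H_M(t)$, and
\[e(t)\mc K(t)e(t)=T_y\cdot e'(t)\mc H_M(t)e(t).\]
At $t=1$ this space contains $I$, so $e(1)$ and $e'(1)$ lie in the same simple factor. By continuity the same holds for all $t$. Thus $e(t)\mc K(t)e(t)$ is a line. Moreover, for nonzero $b\in e'(t)\mc H_M(t)e(t)$ there is $b'$ with $b'b=e(t)$. So every nonzero element of our line is invertible in $e(t)\mc H(t)e(t)$.

\item The line is stable under $*$, so its self-adjoint elements form a real line bundle over $[0,1]$. Choose a nowhere vanishing continuous section $I(t)$ with $I(1)=I$.

Let $z(t)$ be the central idempotent of $\mc H(t)$ attached to $\pi$, and let $E_\pi(t)$ be its simple module. Left multiplication by $I(t)$ is self-adjoint and invertible on the continuously varying space $e(t)z(t)\mc H(t)$. Its numbers of positive and negative eigenvalues there are therefore independent of $t$. This space is a sum of $\dim E_\pi$ copies of $e(t)E_\pi(t)$, so the same is true on $e(t)E_\pi(t)$. At $t=1$, the latter space is $\Hom_G\left(\pi,\Ind_P^G\sigma\right)$.

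\item Take $t=0$. The first step shows that $E_\sigma$ is stable under $y$, so it has two extensions to $\wt W(\tau)$. They differ by the nontrivial character of $\wt W(\tau)/W_M(\tau)$. In each of them the image of $e(0)$ is a line, and $I(0)$ acts on these two lines by opposite nonzero real numbers. Let $E^+$ be the extension where the number is positive, and let $E^-$ be the other. This choice does not involve $\pi$.

The idempotent $e(0)$ kills every other irreducible representation of $\wt W(\tau)$. So $I(0)$ has exactly $\dim\Hom_{\wt W(\tau)}(E^\pm,E_\pi)$ eigenvalues of sign $\pm$ on $e(0)E_\pi$.\qedhere
\end{enumerate}
\end{proof}

\subsection{Eigenvalues for Siegel Parabolics}
We now make two cases explicit. For an irreducible representation $E$ of a Weyl group, let $\omega(E)$ be the scalar by which the sum of all reflections acts. If $G$ is split and $\pi$ is the constituent of $\Ind_B^G1$ attached to $E$, then $a(\pi)+A(\pi)=N-\omega(E)$ by \cite[Chapters~4 and~5]{Lu84}. Thus $\delta(\pi)=q^{\omega(E)}$.

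For a partition $\mu$, let $c(\mu)\coloneqq\sum_{(i,j)\in\mu}(j-i)$. Let $\pi_\mu$ be the unipotent representation of $\GL_{|\mu|}(\FF_q)$, labeled so that one-row partitions give the trivial representation. The value of $\omega$ is $c(\mu)$ on the representation $\mu$ of a symmetric group. It is $|\alpha|-|\beta|+2c(\alpha)+2c(\beta)$ on the representation $(\alpha,\beta)$ of a hyperoctahedral group.

\begin{corollary}\label{cor:siegel}
Let $\mu$ be a partition of $n$, and let $P$ be the Siegel parabolic subgroup. In each case below, the statement holds for one extension $\wt\sigma$, and the signs are reversed for the other.
\begin{enumerate}
\item[(a)] Take $G=\GL_{2n}$ and $\sigma=\pi_\mu\boxtimes\pi_\mu$. On the multiplicity space of $\pi_\kappa$, the eigenvalues of $I$ are
\[\pm q^{\frac12\left(n^2+c(\kappa)-2c(\mu)\right)}.\]
Their multiplicities are the coefficients of the Schur function $s_\kappa$ in the plethysms $h_2[s_\mu]$ and $e_2[s_\mu]$, respectively.
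\item[(b)] Take $G=\Sp_{2n}$ and $\sigma=\pi_\mu$. The constituent labeled $(\alpha,\beta)$ has multiplicity equal to the Littlewood--Richardson coefficient $c^\mu_{\alpha\beta}$, and $I$ acts on its isotypic component by
\[(-1)^{|\beta|}q^{\frac12\left(\binom{n+1}2+|\alpha|-|\beta|+2c(\alpha)+2c(\beta)-c(\mu)\right)}.\]
\end{enumerate}
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:signs} with $L$ the diagonal torus and $\tau=1$. In (a), we have $\wt W(\tau)=S_n\wr S_2$, and the two extensions induce to the representations of $S_{2n}$ with characteristics $h_2[s_\mu]$ and $e_2[s_\mu]$. In (b), we have $\wt W(\tau)=S_n\times\{\pm1\}$. The element $-1$ acts on $(\alpha,\beta)$ by $(-1)^{|\beta|}$, and the restriction of $(\alpha,\beta)$ to $S_n$ has characteristic $s_\alpha s_\beta$.
\end{proof}

For example, take $\mu=(n)$ in (a). Then $\kappa=(n+i,n-i)$ has $c(\kappa)-2c(\mu)=i^2+i-n$, and $s_\kappa$ occurs in $h_2[s_\mu]$ exactly when $n-i$ is even. This gives \eqref{eq:EL}.

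\section{Computation of Dimensions}\label{sec:dims}
In this section, we prove Theorems~\ref{thm:dims} and~\ref{thm:largest}. Fix a Borel subgroup $B\subseteq P$ and a maximal torus $T\subseteq B\cap M$, both defined over $\FF_q$. Frobenius acts on the character lattice of $T$ as $q\phi$, where $\phi$ has finite order and permutes $\Phi^+$. The characters $\chi$ of $M$ which are trivial on unipotent elements correspond to the rational central elements $s$ of the dual group of $M$. We define
\[\Phi_\chi\coloneqq\{\alpha\in\Phi:\alpha^\vee(s)=1\}\qquad\text{and}\qquad N_\chi\coloneqq|\Phi_\chi^+|.\]
This subsystem is $\phi$-stable, and $W_M$ is a standard parabolic subgroup of $W_\chi$.

\subsection{Weyl Group Inputs}
Throughout this subsection, $E$ is an irreducible representation of $W_\chi$. Note that $\Omega_\chi$ commutes with $W_M$ and $\phi$, and that it acts on $E^{W_M}$ by $\omega(E)-N_M$. We use the following facts from \cite[Chapters~4 and~5]{Lu84} and \cite[Chapters~11 and~13--15]{Lu03}.
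\begin{itemize}
\item Lusztig's invariant $a_E$ satisfies $\omega(E)=a_{E\otimes\sgn}-a_E$. It is at most the least degree in which $E$ occurs in the coinvariant algebra $\mc A_\chi$ of $W_\chi$.
\item Each $E$ belongs to a two-sided cell, where we normalize so that the trivial representation belongs to $\{w_\chi\}$. If $v$ lies in the cell of $E$, then $\mathbf a(v)=a_{E\otimes\sgn}$ and $\mathbf a(w_\chi v)=a_E$. Also, $\mathbf a(w_M)=N_M$.
\item If $v\le_{LR}v'$, then $\mathbf a(v)\ge\mathbf a(v')$, with equality only if $v$ and $v'$ lie in the same two-sided cell. Multiplication by $w_\chi$ reverses $\le_{LR}$.
\end{itemize}
The Poincar\'e polynomial $b(t)\coloneqq\sum_it^i\dim\mc A_i^{W_M}$ is monic and palindromic of degree $D$.

\begin{lemma}\label{lem:top}
Set $k_0\coloneqq-\mathbf a(w_\chi w_M)$. Every eigenvalue of $\Omega_\chi$ on $\mc A^{W_M}$ is at least $k_0$. On the line $\mc A_D^{W_M}$, the operator $\Omega_\chi$ acts by $k_0$, and $\phi$ acts trivially.
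\end{lemma}
\begin{proof}
Suppose $E^{W_M}\ne0$, and let $v$ lie in the cell of $E$. Then $E$ occurs in the left ideal generated by $\sum_{w\in W_M}w$, which is the Kazhdan--Lusztig basis element of $w_M$. So $v\le_{LR}w_M$, and
\begin{equation}\label{eq:cell}
\omega(E)-N_M=\big(\mathbf a(v)-\mathbf a(w_M)\big)-\mathbf a(w_\chi v)\ge k_0,
\end{equation}
with equality if $v$ lies in the cell of $w_M$.

Now let $E$ be the representation whose isotypic component contains the line $\mc A_D^{W_M}$. Chevalley's theorem gives an isomorphism $\mc A\cong\mc A^{W_\chi}\otimes\mc A_\chi$ of graded $W_\chi$-modules, where the first factor has top degree $N-N_\chi$. Thus $E$ occurs in $\mc A_\chi$ in some degree at least $N_\chi-N_M$. By Poincar\'e duality, $E\otimes\sgn$ occurs in some degree at most $N_M$. Hence $\mathbf a(v)\le\mathbf a(w_M)$, so $v$ lies in the cell of $w_M$, and equality holds in \eqref{eq:cell}.

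Finally, the product of the roots in $\Phi^+\setminus\Phi_M$ is fixed by $W_M$ and by $\phi$. It is nonzero in $\mc A$ because it divides the product of all positive roots. So it spans $\mc A_D^{W_M}$.
\end{proof}

\subsection{The Dimension Formula}
We recall what we need from Deligne--Lusztig theory, assuming for now that $G$ has connected center. For $w\in W_\chi$, let $R_w$ be the Deligne--Lusztig character attached to $s$ and the torus of type $w$. Extend $w\mapsto R_w$ to a linear map $R$ on $\CC[W_\chi]$. Transitivity of induction and the degree formula \cite[Chapters~11 and~12]{DM} give
\begin{equation}\label{eq:DL}
\Ind_P^G\chi=R(e_{W_M})\qquad\text{and}\qquad R(y)(1)=\sum_iq^i\tr(y\phi\mid\mc A_i).
\end{equation}
For each $\phi$-stable $E$, choose an extension $\wt E$ to $W_\chi\rtimes\langle\phi\rangle$. The corresponding almost characters $R_{\wt E}$ are orthonormal and satisfy
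\begin{equation}\label{eq:almost}
R(y)=\sum_E\tr\big(y\phi\mid\wt E\big)R_{\wt E}.
\end{equation}
By Lusztig's classification \cite[Theorem~4.23 and Section~4.26]{Lu84}, every irreducible $\pi$ occurring in $R_{\wt E}$ lies in the family of $E$, and so has $a(\pi)=a_E$ and $A(\pi)=N-a_{E\otimes\sgn}$. By \eqref{eq:delta}, such a $\pi$ has
\begin{equation}\label{eq:family}
\delta(\pi)=q^{\omega(E)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dims}]
Take a regular embedding of $G$ into a group with connected center, and extend $\chi$ to the corresponding Levi subgroup. This leaves $\Phi_\chi$ unchanged, and restriction of functions identifies the two induced representations compatibly with $J^*J$. So we may assume that the center is connected.

Let $z_k\in\CC[W_\chi]$ be the sum of the primitive central idempotents of those $E$ with $\omega(E)=N_M+k$, and set $y_k\coloneqq z_ke_{W_M}$. Then $\Ind_P^G\chi=\sum_kR(y_k)$. By \eqref{eq:almost} and \eqref{eq:family}, every constituent $\pi$ of $R(y_k)$ has $\delta(\pi)=q^{N_M+k}$. Also $\delta(\chi)=q^{N_M}$ by \eqref{eq:delta}. Theorem~\ref{thm:square} therefore shows that $R(y_k)$ is the character of the $q^{D+k}$-eigenspace. The idempotent $y_k$ commutes with $\phi$ and projects $\mc A_i$ onto the $k$-eigenspace of $\Omega_\chi$ in $\mc A_i^{W_M}$. So the dimension formula follows from \eqref{eq:DL}.

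By Lemma~\ref{lem:top}, no eigenvalue is less than $q^{D+k_0}$. To see that this value occurs, suppose $R(y_{k_0})=0$. Then all the traces $\tr(y_{k_0}\phi\mid\wt E)$ vanish by \eqref{eq:almost}. The trace of $y_{k_0}\phi$ on $\mc A_D$ is a linear combination of them, but it equals $1$ by Lemma~\ref{lem:top}. This is a contradiction.

If $G$ is split, then all terms of the dimension formula are nonnegative. For $k=k_0$, the term with $i=D$ is $q^D=|U|$.
\end{proof}

The bound $|U|$ is attained when $P=B$ and $\chi=1$, where the eigenspace is the Steinberg representation.

\subsection{The Largest Eigenspace}
It remains to compare the top-degree term with all the others.

\begin{proof}[Proof of Theorem~\ref{thm:largest}]
Pulling back to the simply connected cover of the derived group changes neither the induced space nor $J^*J$. That cover is a product of absolutely almost simple groups over extensions of $\FF_q$, and $P$ contains all factors but one. So we may assume that $\Phi$ is irreducible, after replacing $q$ by a power of $q$.

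Let $m$ be the dimension of the eigenspace of the least eigenvalue, and let $m'$ be the sum of the dimensions of the other eigenspaces. Since $\phi$ has finite order, Theorem~\ref{thm:dims} and Lemma~\ref{lem:top} give
\[m-m'\ge q^D-\sum_{i<D}q^i\dim\mc A_i^{W_M}=q^D\big(2-b(1/q)\big).\]
As $b$ has nonnegative coefficients, it is enough to show that $b(t)<2$ at $t=1/5$.

The diagram of $M$ is obtained by deleting one $\phi$-orbit of nodes, say of size $r$. If $d_i$ and $d_j'$ are the degrees of the root systems $\Phi$ and $\Phi_M$, then
\[\frac1{b(t)}=\frac{(1-t)^r\prod_j\big(1-t^{d_j'}\big)}{\prod_i\left(1-t^{d_i}\right)}\ge\frac{(1-t)^r\prod_j\big(1-t^{d_j'}\big)}{1-t^2}.\]
There are two cases.
\begin{itemize}
\item Suppose $r=3$. Then $\Phi$ has type $D_4$ and $\Phi_M$ has type $A_1$, so $1/b(t)\ge(4/5)^3>1/2$.
\item Suppose $r\le2$. By inspection of the Dynkin diagrams, $\Phi_M$ has at most three components. At most one is of type $D$, and if there are three, then all are of type $A$. Only type $D$ can have a repeated degree, and that degree occurs twice. So each integer occurs at most three times among the $d_j'$, and
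\[\frac1{b(t)}\ge(1-t)^2\left(1-t^2\right)^2\prod_{j\ge3}\left(1-t^j\right)^3\ge\left(\frac45\right)^2\left(\frac{24}{25}\right)^2\cdot\frac{97}{100}>\frac12.\qedhere\]
\end{itemize}
\end{proof}

\begin{remark}\label{rem:conj}
The conjecture of \cite{EL} is stated for the Siegel parabolic subgroup of $\SL_{2n}$. If $\chi=1$, then the eigenvalues \eqref{eq:EL} have distinct absolute values, so $I$ and $J^*J$ have the same eigenspaces, and Theorem~\ref{thm:largest} applies. (This case can also be read off from the classical multiplicities of the Grassmann scheme.) If $\chi$ has order $2$, then $I$ has two opposite eigenvalues and trace zero, so the two eigenspaces have equal dimension. For all other $\chi$, the representation is irreducible. By Remark~\ref{rem:disconnected}, Theorem~\ref{thm:largest} holds for the remaining groups of \cite{EL} as well.
\end{remark}

\subsection{Two Counterexamples}
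We close by showing that the hypotheses on $P$ and $\chi$ are both needed.

\begin{proposition}\label{prop:counter}
Fix any prime power $q$. In each of the following cases, the least eigenvalue of $J^*J$ does not have the largest eigenspace.
\begin{enumerate}
\item[(a)] The group is $\GL_n$ with $n>q$, the parabolic subgroup is $B$, and $\sigma=1$.
\item[(b)] The group is $\GL_{2n}$ with $n=\binom{k+1}2$ and $k$ sufficiently large, the parabolic subgroup is the Siegel one, and $\sigma=\pi_\mu\boxtimes\pi_\mu$ with $\mu=(k,k-1,\ldots,1)$.
\end{enumerate}
\end{proposition}
\begin{proof}
In both cases, Theorem~\ref{thm:square} says that the eigenvalue on $\pi_\kappa$ is a constant multiple of $q^{c(\kappa)}$. Recall that $c$ is strictly increasing for the dominance order.

For (a), the least eigenvalue belongs to the Steinberg representation alone, which has dimension $q^N$. The representation $\pi_{(2,1^{n-2})}$ occurs $n-1\ge q$ times and has dimension $q^{N-1}+\cdots+q^{N-n+1}>q^{N-1}$.

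For (b), let $\kappa=(k,k,k-1,k-1,\ldots,1,1)$. By the Littlewood--Richardson rule, $\pi_\kappa$ occurs once, and the label of every other constituent dominates $\kappa$. So the eigenspace of the least eigenvalue is $\pi_\kappa$. For $0\le j<k$, the partition $\mu$ has $k-j$ hooks of length $2j+1$, and $\kappa$ has $k-j$ hooks of each of the lengths $3j+1$ and $3j+2$. With $t=1/q$, the $q$-hook formula gives
\[\frac{\dim\pi_\kappa}{\dim\Ind_P^G\sigma}=\prod_{j=0}^{k-1}\left(\frac{\left(1-t^{2j+1}\right)^2}{\left(1-t^{3j+1}\right)\left(1-t^{3j+2}\right)}\right)^{k-j}\le(1+t)^{-k}.\]
Here we kept the factor with $j=0$ and bounded the others by $1$. On the other hand, $c$ takes at most $4n^2$ values on partitions of $2n$. So some eigenspace makes up at least a proportion $1/(4n^2)$ of the representation, and this exceeds $(1+t)^{-k}$ for large $k$.
\end{proof}

\end{document}
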